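\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{How Far Can EFX Fail for Chores?\\ Robust Non-Existence and Approximation Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christoforidis and Santorinaios showed that three agents with superadditive costs may have no allocation of chores that is envy-free up to any item (EFX), even approximately. We show that this remains true when the envious agent discards a constant fraction of all the chores. For every $n\ge3$, every $q$ and every $\alpha$, we give an explicit instance with $n$ supermodular agents and $4(n-2)(3q+1)$ chores in which no allocation is $\alpha$-approximately envy-free up to any $q$ chores. For large $n$ we reduce the number of chores to $(1+o(1))nq$. This is asymptotically optimal, since with $nq$ chores the requirement can be met trivially. We then turn to costs without complementarities. We raise the lower bound on the EFX approximation factor from $2^{1/3}$ to $\sqrt2$ for three subadditive agents, and from about $1.1$ to $4/3$ for submodular agents. On the positive side, we compute an $11.1$-EFX allocation in polynomial time for any number of subadditive agents.
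\end{abstract}

\section{Introduction}

Envy cannot always be avoided when chores are indivisible, so fair division works with relaxations of envy-freeness. \emph{Envy-freeness up to one item} (EF1) asks that an agent's envy vanish when some suitable chore is removed from her bundle. It can be achieved for all monotone costs \cite{BSV}. \emph{Envy-freeness up to any item} (EFX) asks the same whichever chore is removed. Christoforidis and Santorinaios \cite{CS} proved that EFX can fail for three agents with superadditive costs, and that no multiplicative slack restores it.

There is a second standard way to weaken EFX, which is to remove more items. An allocation is \emph{envy-free up to any $q$ chores} (EF$q$X) if envy vanishes whenever the envious agent drops $q$ of her chores. The example of \cite{CS} has six chores, so it is trivially solvable for $q=2$. This leaves open the possibility that a small $q$, perhaps combined with a multiplicative slack, always suffices.

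We rule this out. With many agents, the two relaxations together guarantee essentially nothing until $q$ reaches the size of an average bundle.

\subsection{Our Contributions}

Our main results concern $n$ agents and $m$ chores with supermodular costs, a subclass of superadditive costs.

\begin{itemize}
\item For every $n\ge3$, $q\ge1$ and $\alpha\ge1$, an $\alpha$-EF$q$X allocation need not exist once $m\ge4(n-2)(3q+1)$ (Theorem~\ref{th:main}). The main theorem of \cite{CS} is the case $n=3$, $q=1$, which they obtain with fewer chores. For three agents our result allows $q=\lfloor(m-4)/12\rfloor$.
\item For large $n$, the same holds once $m\ge(n+O(\sqrt n\log^2n))\,q$ (Theorem~\ref{th:many}).
\end{itemize}

Exact EF$q$X fails in the same ranges for submodular costs. Conversely, an EF$q$X allocation exists for all monotone costs when $m\le(n+1)q$ (Proposition~\ref{pr:few}). So the threshold for $m$ has order $nq$ for every $n\ge3$, and its leading constant tends to $1$ as $n$ grows.

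We also ask how much of the EFX inapproximability remains without complementarities. No factor below $\sqrt2$ can be guaranteed for three subadditive agents (Theorem~\ref{th:sqrt2}), and none below $4/3$ for submodular agents (Theorem~\ref{th:submod}). However, subadditive costs always admit a $\varphi^5$-EFX allocation, where $\varphi$ is the golden ratio and $\varphi^5<11.1$ (Theorem~\ref{th:upper}). Hence the unbounded ratios above cannot occur for subadditive costs.

\subsection{Related Work}

\paragraph{Non-existence.}
After \cite{CS}, EFX was refuted for goods \cite{A+,MS} and for four or more agents with additive chores \cite{HT}. Qin et al.\ \cite{Q+} gave an additive instance whose best factor lies between $1.10$ and $1.11$. This was also the best lower bound for submodular costs. Lin et al.\ \cite{L+} refuted EFX for binary XOS and binary supermodular costs with $18$ agents. Christoforidis \cite{C} proved lower bounds of $2$ for $255$ XOS agents, $2^{1/3}$ for three subadditive agents, and $20/19$ for three submodular agents. We borrow from \cite{L+,C} the idea of giving each agent her own two-coloring, and from \cite{C} the use of an expansion property of these colorings.

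\paragraph{Removing several items.}
EF$q$X was introduced for goods in \cite{ARS}. For additive chores it can be achieved exactly when $m\le2nq$, and within a factor $2+1/q+\varepsilon$ in general \cite{Q+}. For binary supermodular costs, approximate EF$q$X is incompatible with Pareto optimality \cite{BNV}. Our impossibility needs no efficiency requirement.

\paragraph{Approximation.}
For additive costs, $2$-EFX allocations exist \cite{GM}, improving on \cite{GMQ}, and $(3+\varepsilon)$-EFX allocations can be computed in polynomial time \cite{Q+,Mu}. For subadditive costs, a factor of $2$ is known for three agents \cite{AADM}.

\subsection{Paper Outline}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:neg} proves the negative results. Section~\ref{sec:few} treats instances with few chores. Section~\ref{sec:apx} gives the algorithm for subadditive costs, and Section~\ref{sec:concl} lists what remains open.

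\section{Preliminaries}\label{sec:prelim}

The agents are $N=[n]$ and the chores are $M=[m]$. An allocation $X=(X_1,\dots,X_n)$ partitions $M$ into possibly empty bundles.

\paragraph{Cost functions.}
Each cost function $c_i:2^M\to\mathbb R_{\ge0}$ is monotone and has $c_i(\emptyset)=0$. It is \emph{subadditive} if $c_i(S\cup T)\le c_i(S)+c_i(T)$ for all disjoint $S,T$, and \emph{superadditive} if the reverse inequality always holds. It is \emph{submodular} if the marginal cost $c_i(S+e)-c_i(S)$ of each $e\notin S$ is nonincreasing in $S$, and \emph{supermodular} if it is nondecreasing. Submodular costs are subadditive, and supermodular costs are superadditive.

\begin{definition}[$\alpha$-EF$q$X]
A \emph{residual} of $X_i$ is a set obtained by deleting $q$ chores from $X_i$. An allocation is $\alpha$-EF$q$X if $c_i(S)\le\alpha\,c_i(X_j)$ for all agents $i,j$ and every residual $S$ of $X_i$. We omit $\alpha$ when $\alpha=1$, and $q$ when $q=1$.
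\end{definition}

An agent with at most $q$ chores meets this condition automatically.

\paragraph{Tools.}
We use Hall's theorem, and the fact that augmenting a bipartite matching keeps every matched vertex matched. We also use the Lov\'asz Local Lemma \cite{EL} in its standard form. If each of finitely many events has probability at most $p$ and is mutually independent of all but $D$ others, and $\mathrm{e}\,p(D+1)\le1$, then with positive probability none of them occurs.

\section{Non-Existence and Inapproximability}\label{sec:neg}

\subsection{The Construction}

Fix $q$. Partition $M$ into \emph{blocks}, and give each agent $i$ a coloring $\chi_i$ of the blocks with two colors. Agent $i$ \emph{separates} two blocks if she colors them differently. A set $S$ \emph{occupies} a block if it contains at least $q+1$ of its chores. It is \emph{loaded for $i$} if it occupies two blocks that $i$ does not separate. Recall that chores are numbered $1,\dots,m$. Put $d_i(\emptyset)=0$ and, for nonempty $S$,
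\[
d_i(S)=\begin{cases}m+\max S,&\text{if $S$ is loaded for $i$},\\ \max S,&\text{otherwise.}\end{cases}
\]
These functions are monotone. The term $\max S$ ranks disjoint bundles strictly, and it survives the deletion of all other chores. The extra term $m$ prevents one agent from absorbing all the low-numbered chores.

Call a bundle \emph{small} if it has at most $q$ chores, and \emph{large} otherwise.

\begin{lemma}\label{le:structure}
Suppose that every two blocks are separated by at least two agents, and let $X$ be EF$q$X for $d_1,\dots,d_n$. List the large bundles as $Y_1,\dots,Y_t$ in increasing order of their maximum elements. Then:
\begin{enumerate}
\item[(a)] some bundle is small;
\item[(b)] no bundle occupies three or more blocks, and a bundle that is loaded for its owner has at most $3q+1$ chores;
\item[(c)] if $a<b$, then $Y_a$ is loaded for the owner of $Y_b$.
\end{enumerate}
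\end{lemma}

\begin{proof}
Let $\kappa(S)=m+\max S$ if $S$ occupies at least three blocks, and $\kappa(S)=\max S$ otherwise. We claim that
\begin{equation}\label{eq:residual}
\text{every large bundle $X_i$ has a residual $S$ with } d_i(S)\ge\kappa(X_i).
\end{equation}
If $X_i$ occupies at most two blocks, delete any $q$ chores other than its maximum. Otherwise, two of the occupied blocks have the same color under $\chi_i$. Delete $q$ chores from a third occupied block, again sparing the maximum. The residual is loaded for $i$, which proves \eqref{eq:residual}.

(a) Suppose that all bundles are large. Their $\kappa$-values are distinct; let $A$ be the bundle with the least value. If $A$ does not occupy exactly two blocks, then $d_j(A)=\kappa(A)$ for every agent $j$. If it does, this equality holds for the agents who separate those two blocks. In either case it holds for some $j$ who does not own $A$. Then $d_j(A)<\kappa(X_j)$, and by \eqref{eq:residual} the allocation is not EF$q$X.

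(b) A small bundle costs every agent at most $m$. By (a), no agent can therefore have a residual that is loaded for her. A bundle occupying three blocks has such a residual, as we saw. So does a bundle that is loaded for its owner and has at least $2(q+1)+q$ chores.

(c) The owner $i$ of $Y_b$ has a residual of cost at least $\max Y_b$. Hence $d_i(Y_a)\ge\max Y_b>\max Y_a$, so $Y_a$ is loaded for $i$.
\end{proof}

The next lemma turns an ordinal counterexample into one with the required costs. That monotone orders can be realized by submodular functions was observed in \cite{A+}.

\begin{lemma}\label{le:transfer}
Suppose that $d_1,\dots,d_n$ admit no EF$q$X allocation. Then for every $\alpha\ge1$ there are strictly increasing supermodular costs on $M$ with no $\alpha$-EF$q$X allocation. There are also submodular costs on $M$ with no EF$q$X allocation.
\end{lemma}

\begin{proof}
The integer function $\rho_i(S)=(m+1)d_i(S)+|S|$ is strictly increasing under inclusion, and it preserves every strict inequality of $d_i$. Take $K>\max\{\alpha,2\}$ and set
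\[
c_i(S)=K^{\rho_i(S)}-1,\qquad c_i'(S)=1-2^{-\rho_i(S)}.
\]
For $S\subsetneq T$ and $e\notin T$,
\begin{align*}
c_i(T+e)-c_i(T)&\ge K^{\rho_i(T+e)-1}\ge K^{\rho_i(S+e)}\ge c_i(S+e)-c_i(S),\\
c_i'(S+e)-c_i'(S)&\ge2^{-\rho_i(S)-1}\ge2^{-\rho_i(T)}\ge c_i'(T+e)-c_i'(T).
\end{align*}
Thus $c_i$ is supermodular and $c_i'$ is submodular. Finally, $d_i(S)>d_i(T)$ implies both $c_i(S)>Kc_i(T)$ and $c_i'(S)>c_i'(T)$.
\end{proof}

\subsection{Three or More Agents}

\begin{theorem}\label{th:main}
Let $n\ge3$, $q\ge1$, $\alpha\ge1$ and $m\ge4(n-2)(3q+1)$. There is an instance with $n$ agents, $m$ chores and strictly increasing supermodular costs that has no $\alpha$-EF$q$X allocation. There is also one with submodular costs that has no EF$q$X allocation.
\end{theorem}

\begin{proof}
Use four blocks, each with at least $s=(n-2)(3q+1)$ chores. There are three ways to split four blocks into two pairs, and we call the resulting colorings \emph{types}. Give every agent a type, using each type at least once. Any two blocks have the same color for exactly one type, and the other two blocks have the same color for that type as well. In particular, Lemma~\ref{le:structure} applies. By Lemma~\ref{le:transfer}, it suffices to derive a contradiction from an allocation that is EF$q$X for $d_1,\dots,d_n$.

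Since $n\ge3$, we have $s\ge nq+1$. So some bundle is large. If only one bundle is large, it contains at least $s-(n-1)q\ge q+1$ chores of every block, contrary to (b). Hence $t\ge2$.

By (b) and (c), $Y_1$ occupies exactly two blocks and is loaded for the owners of $Y_2,\dots,Y_t$. These owners therefore have the same type. For $1<a<t$, the bundle $Y_a$ is loaded for the owner of $Y_t$, and so also for its own owner. Thus it has at most $3q+1$ chores. By (a), the $n-2$ bundles other than $Y_1$ and $Y_t$ together contain at most $q+(n-3)(3q+1)$ chores.

Consider the two blocks that $Y_1$ does not occupy. The owner of $Y_t$ does not separate them, and $Y_1$ has at most $q$ chores in each. From each of them, $Y_t$ receives at least
\[
s-2q-(n-3)(3q+1)=q+1
\]
chores, so $Y_t$ is loaded for its owner. From the two together, it receives at least
\[
2s-3q-(n-3)(3q+1)=(n-1)(3q+1)-3q\ge3q+2
\]
chores. This contradicts (b).
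\end{proof}

\subsection{A Sharp Bound for Many Agents}

With many agents we can use more blocks and more varied colorings. Write $k=\lceil\log_2n\rceil$.

\begin{lemma}\label{le:colorings}
For all sufficiently large $n$ and all $\ell\le3n$, there are two-colorings $\chi_1,\dots,\chi_n$ of $[\ell]$ such that
\begin{enumerate}
\item[(i)] every two points are separated by at least $n/3$ of the colorings;
\item[(ii)] for every forest on $[\ell]$ with $k$ edges, fewer than $3k^2$ of the colorings make all its edges monochromatic.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all colors independently and uniformly. By Hoeffding's inequality, (i) fails with probability at most $\ell^2\mathrm{e}^{-n/18}$. One coloring makes all edges of a given forest monochromatic with probability $2^{-k}\le1/n$. So at least $u=3k^2$ colorings do so with probability at most $\binom nu n^{-u}\le1/u!\le2^{1-u}$. There are at most $\ell^{2k}\le2^{2k(k+2)}$ forests. Both failure probabilities therefore tend to zero.
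\end{proof}

\begin{theorem}\label{th:many}
There are absolute constants $C$ and $n_0$ such that both conclusions of Theorem~\ref{th:main} hold for all $q\ge1$, $\alpha\ge1$, $n\ge n_0$ and $m\ge(n+C\sqrt n\log^2n)\,q$.
\end{theorem}

\begin{proof}
Use $\ell=\lceil\sqrt n\rceil$ blocks, each with at most $s=\lceil m/\ell\rceil$ chores, and color them by Lemma~\ref{le:colorings}. By (i), Lemma~\ref{le:structure} applies. Suppose that some allocation is EF$q$X for $d_1,\dots,d_n$. We bound $m$ from above.

By (b), every bundle has at most $2s+\ell q$ chores. By (b) and (c), each $Y_a$ with $a<t$ occupies exactly two blocks, which we view as an edge $e_a$ on $[\ell]$. Call $a$ \emph{new} if the endpoints of $e_a$ are not connected by $e_1,\dots,e_{a-1}$. The edges with new indices form a forest. Let $p$ be the $k$-th new index, or $p=\max\{t-1,0\}$ if there are fewer than $k$ new indices.

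First consider the bundles $Y_b$ with $b>p$. In the second case there is at most one of them. In the first case, (c) shows that their owners make all edges of a $k$-edge forest monochromatic. So in both cases there are at most $3k^2$ such bundles.

Next consider an index $a\le p$ that is not new. The edges $e_1,\dots,e_{a-1}$ are monochromatic for the owner of $Y_a$, and they connect the endpoints of $e_a$. Hence $Y_a$ is loaded for its owner and has at most $3q+1$ chores. At least $2q+2$ of these lie in the at most $2k$ blocks touched by the new edges up to index $p$. All such bundles together therefore contain at most $\frac32\cdot2ks=3ks$ chores.

Adding the small bundles and the at most $k$ bundles with a new index $a\le p$, we get
\[
m\le nq+3ks+(k+3k^2)(2s+\ell q)\le nq+\frac{11k^2}{\sqrt n}\,m+19k^2\sqrt n\,q .
\]
For large $n$ this gives $m\le(n+O(k^2\sqrt n))\,q$, with an absolute implied constant. So for a suitable $C$ there is no EF$q$X allocation, and Lemma~\ref{le:transfer} finishes the proof.
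\end{proof}

\subsection{Costs Without Complementarities}

The submodular instances above have only a tiny multiplicative gap. For $q=1$ we now obtain constant gaps.

\begin{theorem}\label{th:sqrt2}
For every $n\ge3$ there is an instance with $n$ subadditive agents that has no $\alpha$-EFX allocation for any $\alpha<\sqrt2$.
\end{theorem}

\begin{proof}
Let $h$ be a large integer and $m=n(h+1)-1$. Label each $h$-subset of $M$ independently with a uniformly random agent. The $h$-subsets of a given $(h+1)$-set miss some label with probability at most $n(1-1/n)^{h+1}$. This event is mutually independent of all but $(h+1)m$ of the other such events. By the Local Lemma, for large $h$ there is a labeling in which every $(h+1)$-set contains an $h$-subset with each label.

For nonempty $S$, define
\[
c_i(S)=\begin{cases}2,&|S|>h,\\ \sqrt2,&|S|=h\text{ and $S$ has label $i$},\\ 1,&\text{otherwise.}\end{cases}
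\]
These costs are monotone. They are subadditive because all nonempty sets cost between $1$ and $2$. Compressing costs into this range is an idea from \cite{MS,C}.

Suppose that $X$ is $\alpha$-EFX with $\alpha<\sqrt2$. Some bundle has at most $h$ chores, and at least $n-1$ agents have cost at most $1$ for it. An agent with more than $h$ chores has a residual of cost at least $\sqrt2$, so these $n-1$ agents hold at most $h$ chores each. The last agent then holds at least $h+n-1\ge h+2$ chores. Her residuals cost her $2$, while every other bundle costs her at most $\sqrt2$, a contradiction.
\end{proof}

\begin{theorem}\label{th:submod}
For every $\alpha<4/3$ and all sufficiently large $n$, there is an instance with $n$ submodular agents that has no $\alpha$-EFX allocation.
\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ with $4+2\varepsilon>\alpha(3+2\varepsilon)$. Let $m=3n-1$, and color the chores themselves by Lemma~\ref{le:colorings}. Let $f_i(S)$ be $0$ for the empty set, $2$ for a single chore, $3$ for a pair separated by $\chi_i$, and $4$ otherwise. The marginals of $f_i$ equal $2$ at the empty set, are $1$ or $2$ at singletons, are $0$ or $1$ at pairs, and vanish at larger sets. Hence $c_i(S)=f_i(S)+\varepsilon|S|$ is monotone and submodular.

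Suppose that $X$ is $\alpha$-EFX. An agent with three or more chores has a residual containing a pair that she does not separate, and this residual costs her at least $4+2\varepsilon$. So an agent who has cost at most $3+2\varepsilon$ for some bundle holds at most two chores. Since $m>2n$, it follows that no bundle has fewer than two chores. Since $m<3n$, some bundle is a pair.

By (i), at least $n/3\ge k$ agents separate this pair, so they hold pairs too. Any $k$ of these pairs form a forest. By (ii), all but fewer than $3k^2$ agents separate one of them, and so also hold pairs. Some remaining agent must hold at least $2+(n-1)/(3k^2)$ chores. For large $n$ her residuals cost her more than $\alpha(4+2\varepsilon)$, while a pair costs her at most $4+2\varepsilon$, a contradiction.
\end{proof}

\section{EF$q$X with a Few Chores}\label{sec:few}

A simple argument shows that Theorems~\ref{th:main} and~\ref{th:many} need about as many chores as they use. For $q=1$, the slightly larger range $m\le n+2$ is proved in \cite{CS}.

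\begin{proposition}\label{pr:few}
If $m\le(n+1)q$, an EF$q$X allocation exists for all monotone costs.
\end{proposition}

\begin{proof}
If $m\le nq$, give everyone at most $q$ chores. Otherwise, for $j=2,\dots,n$ in turn, give agent $j$ a set of $q$ remaining chores of maximum $c_1$-cost. Agent $1$ keeps the rest, which is at most $2q$ chores. Each of her residuals has at most $q$ chores, all of which were available whenever a set $X_j$ was chosen. So it costs her at most $c_1(X_j)$.
\end{proof}

\begin{corollary}
Let $m^*(n,q,\alpha)$ be the least number of chores in an instance with $n$ superadditive agents and no $\alpha$-EF$q$X allocation. For all $n\ge3$, $q\ge1$ and $\alpha\ge1$,
\[
(n+1)q<m^*(n,q,\alpha)\le4(n-2)(3q+1).
\]
Moreover, $m^*(n,q,\alpha)/(nq)\to1$ as $n\to\infty$, uniformly in $q$ and $\alpha$.
\end{corollary}

\section{Approximation for Subadditive Cost Functions}\label{sec:apx}

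Let $\varphi=(1+\sqrt5)/2$. We repeatedly use the identity $\varphi^x+\varphi^{x+1}=\varphi^{x+2}$.

\begin{theorem}\label{th:upper}
For any number of agents with subadditive costs, there is an allocation in which every agent $i$ either holds at most one chore or satisfies $c_i(X_i)\le\varphi^5c_i(X_j)$ for all $j$. In particular, it is $\varphi^5$-EFX. For integer costs given by value oracles, it can be found in time polynomial in $n$, $m$ and the bit length of the costs.
\end{theorem}

The algorithm combines several known ideas. Its exchange step generalizes top trading envy cycle elimination \cite{BSV}. Its raise step follows the Hungarian method \cite{K}, and sets chores aside as in the envy-free matching algorithm of \cite{GSV}. It ends with chore swaps in the style of \cite{GMQ,GM}.

\subsection{Levels and Prices}

Assume $m>n$, since otherwise the claim is trivial. We may also assume that nonempty sets have positive cost. Indeed, replace $c_i(S)$ by $\max\{c_i(S),\varepsilon\}$ for nonempty $S$, where $\varphi^5\varepsilon$ is below every positive cost. This preserves subadditivity, and the conclusion for the new costs implies it for the old ones. For integer costs, $\varepsilon=1/12$ works.

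The \emph{level} of a nonempty set is $L_i(S)=\lceil\log_\varphi c_i(S)\rceil$. For \emph{thresholds} $\theta\in\mathbb Z^n$, the \emph{price} of a chore is
\[
p_\theta(e)=\min_i\,(L_i(e)-\theta_i).
\]
A pair $(i,e)$ is \emph{tight} if $i$ attains this minimum. For a set $V$ of $n$ chores, let $\omega(V)$ be the minimum of $\sum_iL_i(v_i)$ over all orderings $v_1,\dots,v_n$ of $V$. Clearly
\begin{equation}\label{eq:dual}
\omega(V)\ge\sum_i\theta_i+\sum_{v\in V}p_\theta(v).
\end{equation}
By duality for the assignment problem \cite{K}, equality holds for some integer $\theta$, and then an optimal ordering consists of tight pairs. Adding a constant to all thresholds preserves equality.

We describe a procedure that starts from any set $W$ of $n$ chores. It returns either the required allocation or a set $W'$ of $n$ chores with $\omega(W')>\omega(W)$.

\subsection{The Procedure}

The procedure maintains thresholds $\theta$ and a partition of $M$ into \emph{bodies} $Y_1,\dots,Y_n$, a \emph{pool} $U$ and a \emph{reserve} $R$. Agent $i$ holds $Y_i$, and each body contains exactly one chore of $W$. An agent is \emph{active} or \emph{inactive}. An active agent may have an \emph{anchor} $a_i\in U\cup R$, and all anchors are distinct. An inactive agent has no anchor, and her body is a single chore. Thresholds never decrease. Bodies may change hands, but they never shrink.

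We use the following terms.
\begin{itemize}
\item A chore $w\in W$ and the body containing it are \emph{open} if $p_\theta(w)<0$, and \emph{closed} otherwise. Let $r$ be the number of open chores.
\item A body $Y$ is \emph{light for $i$} if $L_i(Y)<\theta_i$. A light body is open.
\item Let $\mu_i=\min_jL_i(Y_j)$. Agent $i$ is \emph{ready} if $\mu_i<\theta_i$, that is, if some body is light for her.
\item A pair $(i,u)$ is \emph{admissible} if $i$ is ready, $u\in U$ and $L_i(u)\le\theta_i$.
\item Let $\tau_i$ be the larger of $\mu_i$ and the value of $\theta_i-1$ at the last exchange step in which $i$ belonged to the set $Z$ defined below. Before any such step, $\tau_i=\mu_i$.
\end{itemize}
Both $\mu_i$ and $\tau_i$ are nondecreasing. Put $\Psi(\theta)=\sum_i\theta_i+\sum_{w\in W}\max\{0,p_\theta(w)\}$. We maintain five invariants.

\begin{enumerate}
\item[(I1)] The closed chores can be matched to distinct agents by tight pairs, and $\Psi(\theta)\ge\omega(W)+|R|+r$.
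\item[(I2)] If $\theta_i\ge\mu_i+2$, then $L_i(u)\ge\theta_i$ for all $u\in U$.
\item[(I3)] For all $i,j$, either $L_i(Y_j)\ge\tau_i$, or $j$ has an anchor with $L_i(a_j)\ge\tau_i$.
\item[(I4)] If $i$ is active, then $Y_i$ is open and $c_i(Y_i)\le\varphi^{\tau_i+2}$. If she has an anchor, then $L_i(a_i)\le\tau_i+1$.
\item[(I5)] If $i$ has an anchor in $U$, then $L_i(a_i)\le\theta_i\le\tau_i+1$ and $c_i(Y_i)\le\varphi^{\theta_i+1}$.
\end{enumerate}

Initially all agents are inactive, the bodies are the single chores of $W$, $U=M\setminus W$ and $R=\emptyset$. We choose $\theta$ so that \eqref{eq:dual} is an equality for $W$ and the least price in $W$ is $0$. Then $r=0$ and $\mu_i\ge\theta_i$ for all $i$, so the invariants hold.

While $U\ne\emptyset$, we perform the first applicable step among the following three. Only the last one changes $\theta$ or $R$, so the first two preserve (I1) and (I2).

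\paragraph{Commit.}
This step applies if some agent $i$ has an anchor in $U$ but is not ready. Move that chore from $U$ into $Y_i$, leaving her without an anchor.

Since $\theta_i\le\mu_i\le\tau_i$, invariant (I5) bounds the new cost of her body by $\varphi^{\theta_i+1}+\varphi^{\theta_i}\le\varphi^{\tau_i+2}$. So (I4) is preserved, and (I3) and (I5) are immediate.

\paragraph{Exchange.}
This step applies if $r\ge1$ and there is a matching of $r$ admissible pairs. The agents with anchors in $U$ are all ready, so their anchors form such a matching of some size. By (I4), that size is at most $r$. Augmenting it gives a set $P$ of exactly $r$ agents, including all of these, with distinct admissible chores $u_i$.

For $i\in P$, let $\Gamma(i)$ consist of the bodies that are light for $i$, together with her own body if she is active. All these bodies are open, so $|\Gamma(P)|\le|P|$. Let $Z\subseteq P$ be a minimal nonempty set with $|\Gamma(Z)|\le|Z|$. Fix $i_0\in Z$ and a body that is light for her. Every nonempty proper subset of $Z$ has more neighbors than members. By Hall's theorem, $Z$ can therefore be matched bijectively to $\Gamma(Z)$ so that $i_0$ gets the chosen body. Now make the following changes.

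\begin{enumerate}
\item Each $i\in Z$ takes her matched body, is active, and has $u_i$ as her anchor.
\item The agents outside $Z$ who lost their bodies become inactive and give up their anchors. They take the equally many bodies outside $\Gamma(Z)$ that members of $Z$ left behind. These are single chores, since their previous holders were inactive.
\item Every other agent $i$ with an anchor in $U$ replaces it by $u_i$.
\item Agent $i_0$ moves her anchor from $U$ into her body, leaving her without an anchor.
\end{enumerate}

We check (I4) and (I5). Each $i\in Z$ was ready, so $\tau_i\le\theta_i-1$ before the step, and $\tau_i\ge\theta_i-1$ after it. Her new body was either light for her or her own active body. In both cases it costs her at most $\varphi^{\theta_i+1}$. This also holds for $i_0$ after the addition, because $\varphi^{\theta_{i_0}-1}+\varphi^{\theta_{i_0}}=\varphi^{\theta_{i_0}+1}$. Every new anchor has $L_i(u_i)\le\theta_i\le\tau_i+1$, where for $i\notin Z$ we use (I5). Both invariants follow.

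For (I3), fix $i$ and assume that $\tau_i>\mu_i$ after the step, since otherwise there is nothing to prove. Then $\mu_i<\tau_i\le\theta_i-1$. By (I2), every chore of the old pool has level at least $\theta_i$ for her. This settles every body that received a pool chore, as an anchor or otherwise. Any other body lies outside $\Gamma(Z)$ and keeps its anchor, if it had one. If $i\in Z$, that body is not light for her, so its level is at least $\theta_i$. If $i\notin Z$, then $\tau_i$ has not changed.

\paragraph{Raise.}
This step applies in all other cases. Let $H$ be the bipartite graph whose edges are the admissible pairs and the tight pairs involving closed chores. By (I1), $H$ has a maximum matching that covers all closed chores.

If $r=0$, then nobody is ready, and we let $Z=N$. If $r\ge1$, then some agent is unmatched, since otherwise the matching would contain $r$ admissible pairs. In this case let $Z$ be the set of agents reachable from her by alternating paths, including herself. In both cases, every neighbor of $Z$ in $H$ is matched to a member of $Z$. Move the neighbors of $Z$ that lie in $U$ to $R$, and increase $\theta_i$ by one for each $i\in Z$.

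A closed chore adjacent to $Z$ loses one unit of price, and the other closed chores keep their prices. Each stays tight with its partner. The increase in $\Psi$ equals $|Z|$ minus the number of closed neighbors of $Z$ that remain closed. This is at least the number of chores moved to $R$ plus the number of chores that become open. So (I1) is preserved.

If $i\in Z$ was not ready, then now $\theta_i\le\mu_i+1$. If she was ready, all pool chores of level at most her old threshold have been removed. This gives (I2). An agent in $Z$ with an anchor in $U$ was ready, so that anchor is now in $R$, which gives (I5). Invariants (I3) and (I4) are unaffected.

\medskip
The first two steps shrink $U$, and the third increases $\sum_i\theta_i$. By (I2), we have $\theta_i\le L_i(M)+1$ as long as $U\ne\emptyset$. Hence the procedure reaches $U=\emptyset$.

\subsection{Allocating the Reserve}

From now on, $\mu_i$ and $\tau_i$ denote their final values. Invariant (I2) holds at all earlier times with the final $\mu_i$ too, because $\mu_i$ never decreases.

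\begin{lemma}\label{le:reserve}
Let $S$ be a nonempty subset of the final reserve. Put $s_i=\min_{e\in S}L_i(e)$ and $\delta_i=\max\{0,\mu_i+1-s_i\}$. If $|S|>\sum_i\delta_i$, we can find a set $W'$ of $n$ chores with $\omega(W')>\omega(W)$.
\end{lemma}

\begin{proof}
At the start $|S\cap U|>0=r$, and at the end $S\cap U=\emptyset$. Both $S\cap U$ and $r$ change only in raise steps. Consider the first raise after which $|S\cap U|\le r$, and let $\theta,U,R,r$ refer to the state just after it. Put $V=S\cap U$. Let $T$ be the set of chores of $S$ that this step moved to $R$, and let $J$ be the set of chores that it opened. By the choice of the step,
\[
|V|+|T|>r-|J|.
\]

Set $\theta'=\theta-\delta$. We claim that $p_{\theta'}\ge0$ on $V$ and $p_{\theta'}\ge-1$ on $T$. Fix an agent $i$.
\begin{itemize}
\item If $\theta_i\le\mu_i+1$, then $\theta_i'\le s_i$, so all chores of $S$ have level at least $\theta_i'$.
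\item If $\theta_i=\mu_i+2$, then chores of $V$ have level at least $\theta_i$ by (I2). Chores of $T$ have level at least $s_i\ge\theta_i'-1$.
\item If $\theta_i\ge\mu_i+3$, then (I2) applies both before and after the step. So chores of $V$ have level at least $\theta_i$, and chores of $T$ have level at least $\theta_i-1$.
\end{itemize}
This proves the claim. Also $p_{\theta'}\ge p_\theta$ everywhere, and $p_\theta=-1$ on $J$.

Let $W'$ consist of the $n-r$ closed chores, the chores of $V$, and any $r-|V|$ chores of $T\cup J$. Applying \eqref{eq:dual} at $\theta'$ and then (I1), we obtain
\[
\omega(W')\ge\Psi(\theta)-\sum_i\delta_i-(r-|V|)\ge\omega(W)+|R|+|V|-\sum_i\delta_i .
\]
Since $S\subseteq R\cup V$, the right-hand side exceeds $\omega(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Run the procedure. Give agent $i$ one \emph{slot} $(i,\lambda)$ for each integer $\lambda$ with $\min_eL_i(e)\le\lambda\le\mu_i$. A chore $e$ fits this slot if $L_i(e)\le\lambda$. The chores of a set $S$ fit exactly $\sum_i\delta_i$ slots in total. So by Hall's theorem and Lemma~\ref{le:reserve}, either the reserve can be matched to distinct slots, or we can restart with a set of larger $\omega$. Only finitely many restarts are possible, so suppose that the matching exists.

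Let $A_i$ be the set of chores in the slots of $i$ that are not anchors. By subadditivity,
\[
c_i(A_i)\le\sum_{\lambda\le\mu_i}\varphi^\lambda=\varphi^{\mu_i+2}\le\varphi^{\tau_i+2}.
\]
Add every anchor to its holder's body. By (I3), each resulting bundle costs agent $i$ more than $\varphi^{\tau_i-1}$. Next, every active agent $i$ adds $A_i$ to her bundle. By (I4), her cost is then at most
\[
\varphi^{\tau_i+2}+\varphi^{\tau_i+1}+\varphi^{\tau_i+2}=\varphi^{\tau_i+4},
\]
which is at most $\varphi^5$ times her cost for any bundle.

Finally, process the inactive agents one at a time. Such an agent $i$ holds a single chore. She swaps it for the bundle that is currently cheapest for her, possibly her own, and adds $A_i$. Her cost is then at most $1+\varphi^3<\varphi^5$ times her cost for any bundle. Bundles only grow, and an agent whose bundle is taken receives a single chore. So all guarantees persist to the end, and every chore is allocated.

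For the running time, let all levels lie in an interval of length $\Delta\ge1$. For integer costs, $\Delta$ is linear in the bit length. The initial prices in $W$ lie in $[0,\Delta]$, so each run has $O(m+n\Delta)$ steps. There are at most $n\Delta$ restarts. Each step needs only polynomially many value queries and bipartite matching computations. In particular, the minimal set in an exchange step can be found by deleting agents one at a time. Indeed, a set of agents has a nonempty subset $Z$ with $|\Gamma(Z)|\le|Z|$ exactly when duplicating one of its members violates Hall's condition.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

For chores with complementarities, no multiplicative slack guarantees EF$q$X until $q$ has the order of $m/n$, and for many agents until $q=(1-o(1))m/n$. Without complementarities, a constant slack always suffices, already for $q=1$.

We have not determined the exact constants in three cases. For three agents, the smallest counterexample to EF$q$X has more than $4q$ and at most $12q+4$ chores. The best EFX factor for three subadditive agents lies between $\sqrt2$ and the upper bound $2$ of \cite{AADM}. For an arbitrary number of subadditive agents, it lies between the lower bound $2$ of \cite{C} and $\varphi^5$. Our constructions are not additive, and they do not settle whether three additive agents always have an EFX allocation.

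\end{document}
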